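# The Sharp $L^1$ Stability Estimate for Scalar Conservation Laws via Difference Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp weighted $L^1$ estimate of Goatin and LeFloch, both for entropy solutions of bounded variation of a convex scalar conservation law and for solutions of the associated linear equation. In the Liu–Yang weight, we replace the total variation by the integral of the modulus of a difference quotient. The new weight is Lipschitz continuous, so it can serve as a test function, and Kruzhkov's inequality controls its evolution. The estimate follows from a limit at fixed time, based on Fubini's theorem and dominated convergence. The two sign restrictions imposed earlier in the linear case are not needed.

## 1. Introduction

Let $u^I$ and $u^{II}$ be entropy solutions of bounded variation (BV) of the conservation law
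$$
\partial_t u+\partial_x f(u)=0,\qquad x\in\mathbb R,\ t>0, \tag{1.1}
$$
with a strictly convex flux $f\in C^2(\mathbb R)$. Their difference solves the linear equation
$$
\partial_t\psi+\partial_x(a\psi)=0, \tag{1.2}
$$
whose coefficient is
$$
a=a(u^I,u^{II}),\qquad a(u,v):=\int_0^1 f'\bigl(u+\theta(v-u)\bigr)\,d\theta. \tag{1.3}
$$
Our subject is the estimate
$$
\|\psi(t)\|_{w(t)}+\int_s^t M(\tau)\,d\tau\le\|\psi(s)\|_{w(s)},\qquad 0\le s\le t. \tag{1.4}
$$
Here $\|\cdot\|_w$ is an $L^1$ norm weighted by the variations of $u^I$ and $u^{II}$, and $M$ is an explicit rate of decay to which the waves of both solutions contribute.

The weighted norm was found by Liu and Yang [11], who worked with the Glimm scheme. Dafermos [2, Chapter 11] treated general BV solutions by means of generalized characteristics. Building on the linearization method of Hu and LeFloch [6], Goatin and LeFloch [4] obtained the form of (1.4) considered here, with two proofs. The first [4, Theorem 3.5] concerns $\psi=u^{II}-u^I$. It uses front tracking, the local uniform convergence of that scheme, and the weak stability of nonconservative products. The second [4, Theorem 5.1] covers solutions of (1.2) with $\psi\,(u^{II}-u^I)\ge0$, when $u^{II}-u^I$ changes sign finitely many times. It integrates the equation over a mesh of generalized characteristics. Other functionals were later designed for nonconvex fluxes [7, 9, 10].

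All the proofs of (1.4) known to us follow waves or characteristics in time. The following observations make this unnecessary.

1. If $u$ is an entropy solution, so is $u(\cdot+h,\cdot)$. Kruzhkov's inequality for this pair says that $h^{-1}\int_{-\infty}^x|u(y+h,t)-u(y,t)|\,dy$ is a Lipschitz continuous subsolution of a transport equation. This function approximates the variation of $u(t)$ on $(-\infty,x]$.
2. The positive and negative parts of $\psi$ lose mass at the same places and at the same rate, and the sum of their weights does not depend on $x$. Hence no trace of a weight along a shock is needed.
3. As $h\to0+$, the difference quotient detects a jump at $y$ only when $x<y\le x+h$. This produces the traces and the shock speed that appear in $M$.

The tools are classical. Comparing a solution with its translates is the usual way to derive the BV bound from Kruzhkov's theory [8]. Testing one balance law with a primitive of another is the interaction identity of Varadhan, used by Bony [1]. Golse and Perthame [5] applied it to finite differences in their study of regularity. The link between the weight and the adjoint equation appears in [6, 9]. Theorem 2.2 below is an instance of Vol'pert's calculus [12], which we prove directly by a commutator computation in the manner of DiPerna and Lions [3]. Our contribution is the regularization of the weight and the resulting proof of (1.4).

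Section 2 contains a lemma on difference quotients and the balance law for $|\psi|$. In Section 3 we prove (1.4) for every BV solution of (1.2), without using convexity. In Section 4 we express the decay in terms of Lax discontinuities, which gives both theorems of [4]; see Theorem 4.2.

Functions of bounded variation in $x$ are taken right-continuous, and we write $g_\pm(x)=g(x\pm)$ and $[g]=g_+-g_-$. An entropy solution always has initial data in $BV(\mathbb R)$. We use only the following standard facts about (1.1); see [8] and [2, Chapters 6 and 11]. For any $C^2$ flux, entropy solutions are bounded and satisfy $TV(u(t))\le TV(u(0))$ and $\|u(t)-u(s)\|_{L^1}\le C|t-s|$. Any two of them obey Kruzhkov's inequality
$$
\partial_t|v-u|+\partial_x\bigl(a(u,v)\,|v-u|\bigr)\le0 \tag{1.5}
$$
in the sense of distributions. If $f$ is strictly convex, then $u_+\le u_-$ for $t>0$.

## 2. Difference Quotients and the $L^1$ Norm without Weight

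For $h\ne0$ set $D_hg(x)=\bigl(g(x+h)-g(x)\bigr)/h$. All our limits as $h\to0$ rest on one lemma.

**Lemma 2.1.** *Let $g\in BV(\mathbb R)$, and let $h\to0$ from one side. Let $\Phi_h$ be uniformly bounded Borel functions such that $\int_0^1\Phi_h(y-\theta h)\,d\theta\to\Phi(y)$ for every $y$. Then*
$$
\int\Phi_h\,D_hg\,dx\to\int\Phi\,dg,\qquad
\int\Phi_h\,|D_hg|\,dx\to\int\Phi\,|dg|.
$$

*Proof.* Writing $g(x+h)-g(x)$ as an integral of $dg$ and using Fubini's theorem, we get
$$
\int\Phi_h\,D_hg\,dx=\int\Bigl(\int_0^1\Phi_h(y-\theta h)\,d\theta\Bigr)\,dg(y).
$$
The first limit follows by dominated convergence.

Let $G(x)=|dg|\bigl((-\infty,x]\bigr)$. Then $|D_hg|\le D_hG$ and $\int D_hG\,dx=TV(g)$. Since $D_hg\to dg$ weakly, we also have $\liminf\int|D_hg|\,dx\ge TV(g)$. Hence $D_hG-|D_hg|\to0$ in $L^1$, and the second limit follows from the first one applied to $G$. ∎

In this section $a$ is any bounded measurable coefficient with $\sup_tTV(a(t))<\infty$. By a *BV solution* of (1.2) we mean a weak solution $\psi\in C([0,\infty);L^1_{\rm loc})$, bounded on bounded time intervals, such that $\psi(t)$ has locally bounded variation for almost every $t$. For such $t$, define the atomic measure
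$$
\nu(t)=\sum_{x:\ \psi_-\psi_+<0}(a_--a_+)\,\frac{|\psi_-|\,|\psi_+|}{|\psi_-|+|\psi_+|}\,\delta_x. \tag{2.1}
$$
Its total variation is at most $\|\psi(t)\|_\infty TV(a(t))$.

**Theorem 2.2.** *Every BV solution of (1.2) satisfies*
$$
\partial_t|\psi|+\partial_x\bigl(a|\psi|\bigr)=-2\,\nu(t)\,dt. \tag{2.2}
$$

Set $p=\max(\psi,0)$ and $n=\max(-\psi,0)$. Adding (1.2) to (2.2), or subtracting it, shows that $p$ and $n$ have the same source term $-\nu(t)\,dt$. Thus, for $r=p$ and for $r=n$,
$$
\int r\phi\,dx\,\Big|_s^t+\int_s^t\!\!\int\phi\,d\nu(\tau)\,d\tau
=\int_s^t\!\!\int r\,(\partial_t\phi+a\,\partial_x\phi)\,dx\,d\tau. \tag{2.3}
$$
By the continuity of $\psi$ in time, this holds for all $0\le s\le t$. By mollification of $\phi$, it holds for every Lipschitz continuous $\phi$ on $\mathbb R\times[s,t]$ with bounded support.

*Proof.* The average $\psi_h(x,t)=h^{-1}\int_x^{x+h}\psi(y,t)\,dy$, with $h>0$, is locally Lipschitz continuous. Its derivatives are $\partial_x\psi_h=D_h\psi$ and
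$$
\partial_t\psi_h=-D_h(a\psi)=-a\,D_h\psi-\psi(\cdot+h)\,D_ha.
$$
Multiplying by $\operatorname{sgn}\psi_h$ and using the product rule for a Lipschitz and a BV function of $x$, we obtain
$$
\partial_t|\psi_h|+\partial_x\bigl(a|\psi_h|\bigr)
=|\psi_h|\,\partial_xa-\operatorname{sgn}(\psi_h)\,\psi(\cdot+h)\,D_ha. \tag{2.4}
$$

Fix a time at which $\psi$ has locally bounded variation. For every $y$ and $0<\theta<1$, as $h\to0+$,
$$
\psi_h(y)\to\psi_+(y),\qquad \psi(y-\theta h+h)\to\psi_+(y),\qquad
\psi_h(y-\theta h)\to\theta\psi_-(y)+(1-\theta)\psi_+(y).
$$
By Lemma 2.1, the right-hand side of (2.4) converges weakly to $k\,\partial_xa$, where
$$
k=|\psi_+|-\psi_+\int_0^1\operatorname{sgn}\bigl(\theta\psi_-+(1-\theta)\psi_+\bigr)\,d\theta.
$$
The discontinuity of the sign function is harmless here. If $\psi_+(y)=0$, the factor multiplying it tends to zero. Otherwise its limiting argument vanishes for at most one $\theta$.

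We have $k=0$ if $\psi_-\psi_+\ge0$, and $k=2|\psi_-||\psi_+|/(|\psi_-|+|\psi_+|)$ if $\psi_-\psi_+<0$. So $k\,\partial_xa=-2\nu(t)$. The right-hand side of (2.4) has mass at most $2\|\psi(t)\|_\infty TV(a(t))$, and dominated convergence in time gives (2.2). ∎

## 3. A Sharp $L^1$ Estimate Based on Lipschitz Continuous Weights

In this section $f$ is any $C^2$ flux. With an entropy solution $u$ we associate
$$
V(x,t)=|\partial_xu(t)|\bigl((-\infty,x]\bigr),\qquad W(x,t)=TV(u(t))-V(x,t),\qquad \lambda=a(u_-,u_+).
$$
Thus $\lambda$ equals $f'(u)$ at points of continuity and the Rankine–Hugoniot speed at jumps. We approximate these functions by
$$
V_h(x,t)=\int_{-\infty}^x|D_hu|\,dy,\qquad W_h(x,t)=\int_x^\infty|D_hu|\,dy,\qquad
\lambda_h(x,t)=a\bigl(u(x,t),u(x+h,t)\bigr).
$$

**Lemma 3.1.** *For $h>0$, the functions $V_h$ and $W_h$ are Lipschitz continuous, take values in $[0,TV(u(0))]$, and satisfy almost everywhere*
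$$
\partial_tV_h+\lambda_h\,\partial_xV_h\le0,\qquad \partial_tW_h+\lambda_h\,\partial_xW_h\le0. \tag{3.1}
$$
*As $h\to0+$, they converge to $V$ and $W$ at every point $(x,t)$.*

*Proof.* The function $\rho=|D_hu|$ is bounded and Lipschitz continuous in time with values in $L^1$, and $\|\rho(t)\|_{L^1}\le TV(u(0))$. This gives the regularity and the bounds. The convergence is Lemma 2.1, with $\Phi_h$ the indicator function of a half-line.

Inequality (1.5) for $u$ and its translate reads $\partial_t\rho+\partial_x(\lambda_h\rho)\le0$, and (3.1) is its integral over a half-line. More precisely, let $\varphi\ge0$ be a test function and $\eta\ge0$ a cut-off equal to $1$ near the origin. Test the inequality with $\eta(y/R)\int_y^\infty\varphi(x,t)\,dx$. The term containing $\eta'$ is $O(1/R)$, so letting $R\to\infty$ gives
$$
\iint\bigl(V_h\,\partial_t\varphi-\lambda_h\,\rho\,\varphi\bigr)\,dx\,dt\ge0.
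$$
Since $\partial_xV_h=\rho$, this is the first inequality. For the second, use $\int_{-\infty}^y\varphi\,dx$ instead. ∎

Now let $a$ be given by (1.3). Since $a(\cdot,\cdot)$ is $C^1$, Section 2 applies. Superscripts $I$ and $II$ indicate the solution to which a quantity belongs. Given $m\ge0$ and a BV solution $\psi$ of (1.2), the weighted norm of [4] is
$$
\|\psi(t)\|_{w(t)}=\int|\psi|\,w\,dx,\qquad
w=\begin{cases}m+W^I+V^{II}&\text{if }\psi>0,\\ m+V^I+W^{II}&\text{if }\psi\le0.\end{cases} \tag{3.2}
$$
The two branches of $w$ add up to
$$
q(t)=2m+TV(u^I(t))+TV(u^{II}(t)).
$$
For almost every $t$, define the measures
$$
\mu^I(t)=(a_--\lambda^I)\,\psi_-\,dV^I(t),\qquad
\mu^{II}(t)=(\lambda^{II}-a_-)\,\psi_-\,dV^{II}(t). \tag{3.3}
$$
These are the nonconservative products $(a-f'(u^I))\,\psi\,dV^I$ and $(f'(u^{II})-a)\,\psi\,dV^{II}$ of [4, (5.4)].

**Theorem 3.2.** *For every BV solution $\psi$ of (1.2)–(1.3) and all $0\le s\le t$, the estimate (1.4) holds with*
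$$
M=q\,\nu(\mathbb R)+\mu^I(\mathbb R)+\mu^{II}(\mathbb R). \tag{3.4}
$$

The function $M$ is bounded on bounded time intervals. We do not require $\psi(s)$ to be integrable, so the norms may be infinite.

*Proof.* **Step 1: The estimate for fixed $h>0$.** Set
$$
P_h=m+W_h^I+V_h^{II},\qquad N_h=m+V_h^I+W_h^{II}.
$$
These functions are nonnegative and Lipschitz continuous, and their sum $q_h(t)$ does not depend on $x$. Since $\partial_xV_h=-\partial_xW_h=|D_hu|$, the inequalities (3.1) give
$$
\partial_tP_h+a\,\partial_xP_h\le-G_h,\qquad \partial_tN_h+a\,\partial_xN_h\le G_h,
$$
where
$$
G_h=(a-\lambda_h^I)\,|D_hu^I|+(\lambda_h^{II}-a)\,|D_hu^{II}|.
$$
Take the cut-off $\chi(x,\tau)=\min\bigl(1,\max(0,R-|x|-\|a\|_\infty\tau)\bigr)$, which satisfies $\partial_t\chi+a\,\partial_x\chi\le0$. Use (2.3) for $p$ with $\phi=\chi P_h$ and for $n$ with $\phi=\chi N_h$, and add. Since $p-n=\psi$, we get
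$$
\int\chi\,(pP_h+nN_h)\,dx\,\Big|_s^t
+\int_s^t\Bigl(q_h\int\chi\,d\nu+\int\chi\,\psi\,G_h\,dx\Bigr)d\tau\le0. \tag{3.5}
$$

**Step 2: The limit $h\to0+$.** By Lemma 3.1, $pP_h+nN_h\to|\psi|w$ and $q_h\to q$, boundedly and at every time.

Fix $\tau$ such that $\psi(\tau)$ has locally bounded variation, and let $\Phi_h=\chi\,\psi\,(a-\lambda_h^I)$. If $x=y-\theta h$ with $0<\theta<1$, then $x$ tends to $y$ from the left and $x+h$ tends to $y$ from the right. Hence $\Phi_h(y-\theta h)\to\bigl(\chi\,\psi_-\,(a_--\lambda^I)\bigr)(y)$. The same holds for $u^{II}$, and Lemma 2.1 yields
$$
\int\chi\,\psi\,G_h\,dx\to\int\chi\,d(\mu^I+\mu^{II}).
$$
These integrals are bounded uniformly in $h$ and in $\tau\in[s,t]$. By dominated convergence, (3.5) becomes
$$
\int(\chi|\psi|w)(x,t)\,dx+\int_s^t\!\!\int\chi\,d(q\nu+\mu^I+\mu^{II})\,d\tau
\le\int(\chi|\psi|w)(x,s)\,dx.
$$
Finally let $R\to\infty$, using monotone convergence in the two norms and dominated convergence in the middle term. ∎

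## 4. Lax Discontinuities and the Estimate for Conservation Laws

It remains to write $\nu$ in the notation of [4]. Let $\mathcal J(t)$ be the set of points where $u^I(t)$ or $u^{II}(t)$ jumps. It contains all the jumps of $a(t)$. We need the classical Rankine–Hugoniot relations, which also follow from Lemma 2.1.

**Lemma 4.1.** *For almost every $t$, we have $\lambda^I=\lambda^{II}$ at the common jumps of $u^I(t)$ and $u^{II}(t)$. Moreover, if $\lambda$ denotes the speed of whichever solution jumps, then on $\mathcal J(t)$*
$$
j:=(a_--\lambda)\,\psi_-=(a_+-\lambda)\,\psi_+. \tag{4.1}
$$

*Proof.* Let $u$ be $u^I$ or $u^{II}$. For $h\ne0$, the Lipschitz continuous average $u_h=h^{-1}\int_x^{x+h}u\,dy$ satisfies $\partial_xu_h=D_hu$ and $\partial_tu_h=-\lambda_hD_hu$. Therefore
$$
\partial_t(\psi u_h)+\partial_x(a\psi u_h)=(a-\lambda_h)\,\psi\,D_hu.
$$
The left-hand side has the same limit for $h\to0+$ and for $h\to0-$. By Lemma 2.1, the right-hand side tends to $(a_--\lambda)\psi_-\,\partial_xu$ in the first case and to $(a_+-\lambda)\psi_+\,\partial_xu$ in the second. These measures thus agree for almost every $t$, which gives (4.1) at the jumps of $u(t)$.

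For $u=u^I$ and the particular solution $\psi=u^{II}-u^I$, this relation reduces to $[f(u^{II})]=\lambda^I[u^{II}]$. This proves the first assertion. ∎

As in [4, 6], a point of $\mathcal J(t)$ is a *Lax discontinuity* if $a_->\lambda>a_+$, and a *rarefaction shock* if $a_-<\lambda<a_+$. Let $\mathcal L(t)$ be the set of Lax discontinuities.

**Theorem 4.2.** *Let $f$ be strictly convex, let $u^I$ and $u^{II}$ be entropy solutions of bounded variation of (1.1), and let $m\ge0$. Let $\psi$ be $u^{II}-u^I$, or any other BV solution of (1.2)–(1.3). Then, for all $0\le s\le t$,*
$$
\begin{aligned}
\|\psi(t)\|_{w(t)}
&+\int_s^t\sum_{x\in\mathcal L(\tau)}q\,|a_--\lambda|\,|\psi_-|\,d\tau
+\int_s^t\!\!\int_{\mathbb R}\bigl(a-f'(u^I)\bigr)\,\psi\,dV^I\,d\tau\\
&+\int_s^t\!\!\int_{\mathbb R}\bigl(f'(u^{II})-a\bigr)\,\psi\,dV^{II}\,d\tau
\ \le\ \|\psi(s)\|_{w(s)},
\end{aligned} \tag{4.2}
$$
*where the products are the measures (3.3).*

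For $\psi=u^{II}-u^I$ this is Theorem 3.5 of [4]. The products are defined there by averaging left and right values, and these values agree by (4.1). For general $\psi$ it is Theorem 5.1 of [4], without the sign condition on $\psi$ and without the restriction on the sign changes of $u^{II}-u^I$. Remark 4.5 explains how the printed formulas must be read.

*Proof.* By Theorem 3.2, it suffices to show that $\nu(t)=\sum_{\mathcal L(t)}|j|\,\delta_x$ for almost every $t$. Both measures are carried by the jumps of $a(t)$. At such a jump $a_+<a_-$, because $a(\cdot,\cdot)$ increases in each argument and entropy solutions jump downward.

If $\psi_-\psi_+<0$, then (4.1) shows that $a_--\lambda$ and $a_+-\lambda$ are nonzero and have opposite signs. The point is thus a Lax discontinuity, and
$$
a_--a_+=\frac{|j|}{|\psi_-|}+\frac{|j|}{|\psi_+|}.
$$
By (2.1), its $\nu$-mass is $|j|$.

If $\psi_-\psi_+\ge0$, the $\nu$-mass is zero. If such a point lies in $\mathcal L(t)$, then $j^2=(a_--\lambda)(a_+-\lambda)\psi_-\psi_+\le0$, so $j=0$ as well. ∎

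The sign condition of [4] serves only to make the decay rate nonnegative. The next statement corresponds to [4, (3.16′)]. We set $\kappa=u^{II}-u^I$ and write $dV_c$ for the nonatomic part of $dV$.

**Corollary 4.3.** *If in addition $\psi\kappa\ge0$, then for almost every $t$ the rate $M$ is a sum of nonnegative terms:*
$$
\begin{aligned}
M={}&\sum_{\mathcal L}\bigl(q-|[\kappa]|\bigr)\,|j|+\sum_{\mathcal J\setminus\mathcal L}|[\kappa]|\,|j|\\
&+\int|a-f'(u^I)|\,|\psi|\,dV_c^I+\int|a-f'(u^{II})|\,|\psi|\,dV_c^{II}.
\end{aligned}
$$

*Proof.* Both $a-f'(u^I)$ and $f'(u^{II})-a$ have the sign of $\kappa$, which gives the two integrals. At a point of $\mathcal J$, the mass of $\mu^I+\mu^{II}$ is $j\,(|[u^I]|-|[u^{II}]|)=j\,[\kappa]$. We determine its sign when $j\ne0$.

At a Lax discontinuity, $j\psi_->0>j\psi_+$. Hence $j\kappa_-\ge0\ge j\kappa_+$, and $j[\kappa]\le0$.

At any other point of $\mathcal J$, the traces $\psi_\pm$ have the same sign. Suppose that $u^I$ jumps. If $\psi_\pm>0$, then $u^{II}_-\ge u^I_-\ge u^I_+$, so $a_-\ge\lambda$. If $\psi_\pm<0$, then $u^{II}_+\le u^I_+\le u^I_-$, so $a_+\le\lambda$. In both cases $j\ge0$. Symmetrically, $j\le0$ if $u^{II}$ jumps. Thus $j[\kappa]\ge0$. ∎

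**Remark 4.4.** The estimate (4.2) holds for every $C^2$ flux, although $M$ may then be negative. Convexity was used only to exclude rarefaction shocks. Their absence is known for general fluxes [9], and can be recovered as follows.

By (1.5) and Theorem 2.2, for almost every $t$ we have $a_+\le a_-$ wherever $\kappa_-\kappa_+<0$. Apply this also to a solution $u$ and each rational constant $c$. Letting $c$ tend to $u_\pm$ from between these two states gives $f'(u_+)\le\lambda\le f'(u_-)$. At a rarefaction shock, (4.1) applied to $\kappa$ forces either $\kappa_-\kappa_+<0$, or $\kappa_\pm=0$ and hence $a_\pm=f'(u^I_\pm)$. Both cases contradict $a_-<a_+$.

**Remark 4.5.** Equality can hold in (4.2). For $K>0$ and $t<2/K$, take
$$
f(u)=Ku^2/2,\qquad u^I=0,\qquad u^{II}=-\operatorname{sgn}x,\qquad
\psi=u^{II}\,\mathbf 1_{\{|x|<1-Kt/2\}}.
$$
Then $\|\psi(t)\|_{w(t)}=m(2-Kt)$, $q=2m+2$, $j=K/2$, $\mu^I=0$ and $\mu^{II}(\mathbb R)=-K$. So $M=mK$, which is exactly the rate of decay of the norm.

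This example identifies two misprints in [4, (5.7)]. That formula has $2m+TV(a)$ in place of $q$, and its last integral has the opposite sign to the measure $\mu^{II}_\psi$ defined just before it. In the example $TV(a)=K$, so either change makes the inequality false when $K>2$. Our coefficient and sign are those of [4, (3.16) and (5.18)].

In the Lax sums of [4, (3.16)], the factor $|u^{II}-u^I|$ must be read as a left trace, and a shock common to both solutions must be counted once, as in [4, (3.9) and (3.12)]. Indeed, for integrable $\psi$, dividing (4.2) by $m$ and letting $m\to\infty$ gives an equality by Theorem 2.2. So no larger Lax sum is admissible. Now take $f=u^2/2$, $u^I=-\operatorname{sgn}x$, and $u^{II}(0)=u^I$ outside $(-1,1)$. For small times, the right trace gives a larger sum if $u^{II}(0)=1/2$ on $(-1,1)$, and double counting gives a larger sum if $u^{II}(0)=2u^I$ there.

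## References

[1] Bony J.-M., Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann, en dimension 1 d'espace, Journées Équations aux Dérivées Partielles (Saint-Jean-de-Monts, 1987), Exp. XVI.

[2] Dafermos C.M., *Hyperbolic Conservation Laws in Continuum Physics*, Grundlehren Math. Wiss. 325, Springer, 2000.

[3] DiPerna R.J. and Lions P.-L., Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511–547.

[4] Goatin P. and LeFloch P.G., Sharp $L^1$ stability estimates for hyperbolic conservation laws, Port. Math. 58 (2001), no. 1. Numbering refers to arXiv:math/0006109.

[5] Golse F. and Perthame B., Optimal regularizing effect for scalar conservation laws, Rev. Mat. Iberoam. 29 (2013), 1477–1504.

[6] Hu J.-X. and LeFloch P.G., $L^1$ continuous dependence property for systems of conservation laws, Arch. Rational Mech. Anal. 151 (2000), 45–93.

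[7] Jiang Z. and Yang T., A new nonlinear functional for general scalar conservation laws, J. Differential Equations 246 (2009), 4284–4308.

[8] Kruzhkov S.N., First order quasilinear equations in several independent variables, Math. USSR Sb. 10 (1970), 217–243.

[9] LeFloch P.G., Haar method, averaged matrix, wave cancellations, and $L^1$ stability for hyperbolic systems, J. Hyperbolic Differ. Equ. 3 (2006), 701–739.

[10] Liu H. and Yang T., A nonlinear functional for general scalar hyperbolic conservation laws, J. Differential Equations 235 (2007), 658–667.

[11] Liu T.-P. and Yang T., A new entropy functional for scalar conservation laws, Comm. Pure Appl. Math. 52 (1999), 1427–1442.

[12] Vol'pert A.I., The spaces BV and quasilinear equations, Math. USSR Sb. 2 (1967), 225–267.
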